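\documentclass[leqno,11pt]{amsart}
\usepackage[top=1.5in,bottom=1.3in,left=1.3in,right=1.3in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{thmA}{Theorem A}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\Kkm}{\operatorname{K3}^{[k]}_m}
\DeclareMathOperator{\oH}{H}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Bs}{Bs}

\subjclass[2020]{Primary: 14J42}
\keywords{Symplectic varieties, SYZ conjecture, Beauville--Mukai systems}

\begin{document}

\title[A short proof of SYZ for singular moduli spaces]{A short proof of the SYZ conjecture for singular moduli spaces of sheaves on K3 surfaces}
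\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Onorati and R\'ios Ortiz: on a locally trivial deformation of a terminal moduli space of sheaves on a K3 surface, every primitive, nef and isotropic line bundle defines a lagrangian fibration over a projective space. The fibration is constructed directly, as a limit of Beauville--Mukai systems. No semiampleness theorem and no deformation theory of fibrations is used.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
Pulling back an ample line bundle from the base of a lagrangian fibration gives a nef line bundle of Beauville--Bogomolov--Fujiki square zero. According to the SYZ conjecture, every non-trivial nef line bundle of square zero has a power of this form. For manifolds of type $\operatorname{K3}^{[k]}$ this goes back to \cite{Mar14,BM14,Mat17}, and proofs for all irreducible holomorphic symplectic manifolds have appeared in the recent preprints \cite{EM26,OAI26}. These works deal with smooth varieties.

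Among singular varieties, the basic examples are the moduli spaces $M_{mw}(S,H)$ of semistable sheaves on a projective K3 surface $S$. Here $m\geq1$, the Mukai vector $w$ is primitive with $w^2=2k-2>0$, and $H$ is general with respect to $mw$. As in \cite{OR25}, their locally trivial deformations are called \emph{of type} $\Kkm$. They have dimension $2n$, where
\[ n=m^2(k-1)+1. \]
The purpose of this note is to give a simpler proof of the main theorem of Onorati and R\'ios Ortiz, \cite[Theorem~A]{OR25}.

\begin{thmA}[Theorem~\ref{thm:main}]
Let $X$ be of type $\Kkm$ with $(m,k)\neq(2,2)$, and let $L$ be a primitive, nef and isotropic line bundle on $X$. Then $L=f^*\sO_{\P^n}(1)$ for a lagrangian fibration $f\colon X\to\P^n$.
\end{thmA}

The variety $X$ need not be projective. The smooth case $m=1$ is included, because the proof is the same.

The argument in \cite{OR25} follows the strategy of Markman and Matsushita. Markman's classification of the monodromy orbits of isotropic classes shows that $(X,L)$ deforms to a Beauville--Mukai system. The fibration is then propagated through the moduli space of pairs, by means of Nakayama's theorem on the local freeness of direct images, the Demailly--P\u{a}un theorem, and Kawamata's theorem on nef and abundant line bundles. (For smooth varieties, \cite{SV25} gives another proof that semiampleness propagates.) We use none of these results.

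Our proof has three steps.
\begin{enumerate}
\item By Kronecker's density theorem, $(X,L)$ is a limit of pairs $(X_j,L_j)$ birational to Beauville--Mukai systems on K3 surfaces $S_j$, \emph{and the surfaces $S_j$ converge too}. The $n+1$ sections of $L_j$ have a limit, which defines a meromorphic map $f\colon X\dashrightarrow\P^n$.
\item The map $f$ is dominant. Indeed, for a Beauville--Mukai system, the push-forward of the volume form to the base is the distribution of the curve through $n$ random points of the surface. Since the surfaces converge, these measures cannot concentrate on a hypersurface.
\item Since $L$ is nef, the general fibre of $f$ avoids the base locus. It is therefore isotopic to a fibre in $X_j$, and so its volume is known. The Hodge index theorem then shows that the base locus is empty.
\end{enumerate}
The second step is the main new point, and it cannot be replaced by a count of sections. For example, the graded rings $\C[x,y,z,u]/(xz-y^2-tu)$, with $\deg u=2$, all have the same Hilbert function and are polynomial rings for $t\neq0$, but $x,y,z$ become algebraically dependent at $t=0$.

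Like \cite{OR25}, we rely on the global Torelli theorem \cite{BL22} and on the computation of the monodromy group \cite{Mar11,OPR}. We use the former together with the description of Hodge monodromy operators in \cite{LMP24}. None of these results concerns fibrations. Some ideas are also borrowed. The density argument in the first step is modelled on Markman's treatment of non-special periods \cite{Mar14}. Parametrising a Beauville--Mukai system by $n$-tuples of points is a variant of a construction of Beauville \cite{Bea99}, and push-forwards of volume forms are a familiar tool in the study of collapsing metrics \cite{ST12}. The criterion in the third step is an analogue of the characterisation of fixed parts of big divisors by volumes \cite{FKL16}. Theorems~B and~C of \cite{OR25} are neither used nor reproved here.

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} recalls what we need about primitive symplectic varieties. Section~\ref{sec:linear} contains three elementary lemmas on linear systems, and Section~\ref{sec:moduli} deals with moduli spaces of sheaves. Theorem~A is proved in Section~\ref{sec:proof}.

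%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:prelim}
Our reference for primitive symplectic varieties is \cite{BL22}. In this section $X$ is such a variety, of dimension $2n$, with symplectic form $\sigma$. A class is \emph{nef} if it is a limit of K\"ahler classes. A \emph{lagrangian fibration} $X\to\P^n$ is a surjective morphism with connected fibres such that $\sigma$ vanishes on the smooth locus of the general fibre.

\subsection{The BBF form}
We write $q$ both for the integral Beauville--Bogomolov--Fujiki form and for the associated bilinear form. It satisfies the Fujiki relation $\int_X\alpha^{2n}=Cq(\alpha)^n$, where $C>0$ is invariant under locally trivial deformations. If $q(\ell)=0$, polarising this relation gives
\begin{equation}\label{eq:fujiki}
\int_X\ell^{n+1}\alpha^{n-1}=0,\qquad
\int_X\ell^n\alpha_1\cdots\alpha_n=C'\prod_{i=1}^nq(\ell,\alpha_i)
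\end{equation}
for some $C'>0$ and all $\alpha,\alpha_i\in\oH^2(X,\C)$.

\subsection{Locally trivial families}\label{sec:families}
Let $L$ be a line bundle on $X$ with class $\ell\neq0$. Let $(X_t,L_t)_{t\in T}$ be the locally trivial Kuranishi family of $(X,L)=(X_0,L_0)$. We take $T$ to be a small ball and identify $\oH^2(X_t,\Z)$ with $\oH^2(X,\Z)$. The period map identifies $T$ with a neighbourhood of $[\sigma]$ in
\[ \{[x]\in\P\oH^2(X,\C)\mid q(x)=q(x,\ell)=0,\ q(x,\bar x)>0\}, \]
see \cite[Lemma~4.13, Corollary~5.9]{BL22}. The family has a simultaneous resolution $\pi\colon\widetilde X_t\to X_t$, obtained by blowing up centres that are smooth over $T$ and lie over the singular locus \cite[Lemma~4.9]{BL22}.

\begin{lem}\label{lem:positive}
Let $\kappa$ be a K\"ahler class on $X$. If $t$ is close enough to $0$, then $q(\kappa,E)\geq0$ for every effective $\Q$-Cartier divisor $E$ on $X_t$.
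\end{lem}
\begin{proof}
There is a real combination $G$ of the exceptional divisors of the blow-ups such that $\pi^*\kappa-G$ is K\"ahler on $\widetilde X_0$. By Kodaira--Spencer, its $(1,1)$-part on $\widetilde X_t$ is K\"ahler for small $t$. Hence
\[ 0\leq\int_{\widetilde X_t}(\pi^*\kappa-G)\cdot\pi^*\big(E\,(\sigma_t\bar\sigma_t)^{n-1}\big)
=\int_{X_t}\kappa\,E\,(\sigma_t\bar\sigma_t)^{n-1}. \]
By the Fujiki relation, the last term is a positive multiple of $q(\kappa,E)$.
\end{proof}

\subsection{The global Torelli theorem}
A birational map $\varphi\colon M\dashrightarrow X'$ between projective, $\Q$-factorial and terminal primitive symplectic varieties is an isomorphism in codimension one. By restriction to the open sets where it is an isomorphism, it induces a Hodge isometry $\varphi_*$ on $\oH^2$, which extends the strict transform of divisors. This is a locally trivial parallel transport operator (see \cite[Theorem~6.16]{BL22} and \cite{LMP24}).

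A prime divisor $E$ is \emph{exceptional} if $q(E)<0$. In this case we put
\[ R_E(\alpha)=\alpha-2\frac{q(\alpha,E)}{q(E)}E. \]

\begin{thm}[\cite{BL22,LMP24}]\label{thm:torelli}
Let $M$ be a projective, $\Q$-factorial and terminal primitive symplectic variety with $b_2\geq5$. Let $\sP\colon\oH^2(M,\Z)\to\oH^2(X',\Z)$ be a locally trivial parallel transport operator that preserves the Hodge structures. Then $X'$ is projective, $\Q$-factorial and terminal, the reflections in its prime exceptional divisors are integral, and
\[ \sP=R\circ\varphi_*, \]
where $\varphi\colon M\dashrightarrow X'$ is birational and $R$ is a product of such reflections.
\end{thm}

Indeed, by \cite[Theorems~1.1 and~1.2]{BL22} the variety $X'$ has the stated properties and there is a birational map $\varphi_0\colon M\dashrightarrow X'$. The rest is \cite[Theorem~1.6.(2),(3)]{LMP24}, applied to the Hodge monodromy operator $\sP\circ\varphi_{0*}^{-1}$.

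%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Linear systems and their limits}\label{sec:linear}
Throughout this section $n\geq2$. Let $Z$ be a compact irreducible normal variety and let $s=(s_0,\dots,s_n)$ be a non-zero tuple of sections of a line bundle, with common zero locus $\Bs(s)$. We denote by $f_s\colon Z\dashrightarrow\P^n$ the associated map. By a \emph{fibre} of $f_s$ we always mean a fibre of the morphism $Z\setminus\Bs(s)\to\P^n$.

The graph $\Gamma\subset Z\times\P^n$ of $f_s$ is the blow-up of the base ideal. Let $E\subset\Gamma$ be the Cartier divisor defined by this ideal, and $g\colon\Gamma\to\P^n$ the projection. If $f_s$ is dominant, then its general fibre is dense in the corresponding fibre of $g$. Thus the general fibre is compact if $g(E)\neq\P^n$, and non-compact otherwise. In the first case $f_s$ is proper over $\P^n\setminus g(E)$, and it is called \emph{almost holomorphic}.

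\subsection{A criterion for base point freeness}

\begin{lem}\label{lem:free}
Let $Z$ be as above, of dimension $2n$ and with a K\"ahler class $\omega$. Let $s$ be a tuple of sections of a nef line bundle $L$. Assume that $f_s$ is dominant and that $\int_ZL^{n+1}\omega^{n-1}=0$.
\begin{enumerate}
\item The map $f_s$ is almost holomorphic.
\item If its general fibre $F$ is connected and $\int_F\omega^n=\int_ZL^n\omega^n$, then $\Bs(s)=\emptyset$ and all the fibres are connected.
\end{enumerate}
\end{lem}
\begin{proof}
On $\Gamma$ we have $L=H+E$, where $H=g^*\sO(1)$. Since $L$ and $H$ are nef and $L^{d+1}-H^{d+1}=E\cdot(L^d+L^{d-1}H+\dots+H^d)$, we get
\begin{equation}\label{eq:ineq}
0\leq E\cdot H^d\cdot\omega^{2n-1-d}\leq(L^{d+1}-H^{d+1})\cdot\omega^{2n-1-d}
\end{equation}
for $0\leq d\leq n$. The class $\omega$ is K\"ahler on the fibres of $g$. Hence the middle term is positive as soon as some component of $E$ has a $d$-dimensional image in $\P^n$. For $d=n$ the right-hand side is zero, and this proves (1).

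Under the hypotheses of (2), the right-hand side of \eqref{eq:ineq} also vanishes for $d=n-1$, so $\dim g(E)\leq n-2$. Let $\widetilde\Gamma\to\Gamma$ be a K\"ahler resolution. The fibres of $\widetilde\Gamma\to\P^n$ are connected, because the general one is and $\P^n$ is normal. It remains to prove that $E=0$.

If not, choose a general linear subspace $\Pi\subset\P^n$ of codimension $\dim g(E)$. Then $\dim\Pi\geq2$, and the preimage $W\subset\widetilde\Gamma$ of $\Pi$ is a connected K\"ahler manifold. The pull-back $E_W$ of $E$ is a non-zero effective divisor with finite image in $\Pi$. Fix a K\"ahler class $\kappa$ on $W$ and put $Q(\alpha,\beta)=\int_W\alpha\,\beta\,\kappa^{\dim W-2}$. Then
\[ Q(H,H)>0,\qquad Q(H,E_W)=0,\qquad Q(E_W,E_W)=Q(L,E_W)\geq0. \]
By the Hodge index theorem the class of $E_W$ is zero, which is absurd.
\end{proof}

\subsection{Canonical measures}\label{sec:measures}
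Suppose that $p_g(Z)=1$, that is, a resolution of $Z$ carries a non-zero holomorphic form $\Omega$ of top degree, unique up to scalars. The \emph{canonical measure} of $Z$ is the probability measure
\[ \mu_Z=\frac{|\Omega|^2}{\int|\Omega|^2}. \]
Proper analytic subsets have measure zero, so $\mu_Z$ can be pushed forward by meromorphic maps. This applies to primitive symplectic varieties, with $\Omega=\sigma^n$, and to products of K3 surfaces.

We write $(Z_j,N_j)\to(Z,N)$ if these pairs are the fibres over $t_j$ and over $0$, with $t_j\to0$, of a smooth proper family of connected complex manifolds with a line bundle. We identify nearby pairs by a $C^\infty$ trivialisation, and we fix a hermitian metric on $N$. By Montel's theorem, applied in charts of the family, every uniformly bounded (equivalently, $L^2$-bounded) sequence of holomorphic sections of the $N_j$ has a subsequence converging in $C^\infty$ to a holomorphic section of $N$.

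\begin{lem}\label{lem:measure}
Assume that all the varieties below have $p_g=1$.
\begin{enumerate}
\item If $\psi\colon Z'\dashrightarrow Z$ is dominant and generically finite, then $\psi_*\mu_{Z'}=\mu_Z$.
\item If $(Z_j,N_j)\to(Z,N)$, and if tuples $s^j$ of sections of $N_j$ converge to a tuple $s\neq0$, then $(f_{s^j})_*\mu_{Z_j}$ converges weakly to $(f_s)_*\mu_Z$.
\end{enumerate}
\end{lem}
\begin{proof}
The form $\psi^*\Omega$ is non-zero and holomorphic on a resolution of $Z'$, and $\psi_*|\psi^*\Omega|^2=\deg(\psi)\,|\Omega|^2$. This gives (1). In (2), the normalised top forms converge up to phase, by Montel's theorem and uniqueness. Hence the densities of the $\mu_{Z_j}$ converge uniformly. Moreover $f_{s^j}\to f_s$ pointwise outside $\Bs(s)$, so the claim follows by dominated convergence.
\end{proof}

\subsection{The curve through \texorpdfstring{$n$}{n} points}
Let $S$ be a smooth projective surface and let $u=(u_0,\dots,u_n)$ be linearly independent sections of a line bundle $D$. The signed maximal minors of the $(n+1)\times n$ matrix $(u_i(x_l))$ are sections of $D^{\boxtimes n}$ on $S^n$, and they are not all zero. They define a map
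\[ \gamma_u\colon S^n\dashrightarrow\P^n, \]
which sends $n$ general points to the coefficients of the unique member of the linear system $\langle u_0,\dots,u_n\rangle$ that passes through them.

\begin{lem}\label{lem:gamma}
The map $\gamma_u$ is dominant.
\end{lem}
\begin{proof}
The image of $f_u$ is irreducible and spans $\P^n$. Hence a general hyperplane is spanned by $n$ of the points in which it meets this image \cite[Proposition~18.10]{Har92}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Moduli spaces of sheaves on K3 surfaces}\label{sec:moduli}
From now on $m\geq1$, $k\geq2$, $(m,k)\neq(2,2)$ and $n=m^2(k-1)+1$.

\subsection{Generalities}
Let $M=M_{mw}(S,H)$ be as in the introduction. It is a projective irreducible symplectic variety \cite{PR23}. It is locally factorial and smooth in codimension three \cite[Theorem~A, Proposition~6.1]{KLS06}, hence terminal \cite{Nam01}. By \cite[Theorem~1.6]{PR24} there is a Hodge isometry
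\[ \lambda\colon w^\perp\longrightarrow\oH^2(M,\Z), \]
where $w^\perp$ is taken in the Mukai lattice $\widetilde{\oH}(S,\Z)$. The class $\lambda(\alpha)$ is determined by its restriction to the stable locus $M^s$, which is
\begin{equation}\label{eq:lambda}
\tfrac1\rho\big[\operatorname{pr}_{M^s*}\big(\operatorname{ch}(\mathcal F)\cdot\operatorname{pr}_S^*(\alpha^\vee\sqrt{\operatorname{td}_S})\big)\big]_{\oH^2}
\end{equation}
up to a sign convention. Here $\mathcal F$ is a quasi-universal family of similitude $\rho$.

We denote by $\widetilde\Lambda$ the even unimodular lattice of signature $(4,20)$.

\begin{thm}[\cite{Mar11,OPR}]\label{thm:transport}
Let $X$ be of type $\Kkm$. There is a primitive embedding $\oH^2(X,\Z)\subset\widetilde\Lambda$, whose orthogonal complement is generated by a vector of square $2k-2$, with the following property. For every $M$ as above, and every isometry $\Phi\colon\widetilde{\oH}(S,\Z)\to\widetilde\Lambda$ with $\Phi(w^\perp)=\oH^2(X,\Z)$, one of the two maps
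\[ \pm\,\Phi\circ\lambda^{-1}\colon\oH^2(M,\Z)\longrightarrow\oH^2(X,\Z) \]
is a locally trivial parallel transport operator.
\end{thm}
\begin{proof}
For $m=1$ this is \cite[Corollary~9.5, Example~9.6, Theorem~9.8]{Mar11}, the sign being the one that preserves the orientation. The passage to $m>1$ is formal, as in \cite[Section~6]{OR25}. The most singular stratum $i\colon Y\hookrightarrow X$ is a manifold of type $\operatorname{K3}^{[k]}$, and for $M$ it is $M_w(S,H)$. By \cite[Proposition~1.28, Theorem~B.1]{OPR}, the map $\frac1mi^*$ is an isometry on $\oH^2$ that commutes with $\lambda$ and with parallel transport, and it identifies the monodromy groups of $X$ and $Y$. We use the embedding given by $Y$. For the right sign, $\sP=\pm\Phi\circ\lambda^{-1}$ then induces a parallel transport operator between the strata. Let $\sP'$ be any locally trivial parallel transport operator from $M$ to $X$. Then $\sP\circ\sP'^{-1}$ is a monodromy operator of $Y$, hence of $X$.
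\end{proof}

\subsection{Beauville--Mukai systems}\label{sec:BM}
Let $S$ be a K3 surface of Picard rank one and let $h$ be an ample class with $h^2=2k-2$. Let $w=(0,h,a)$ be primitive, with $a>0$; the class $h$ itself need not be primitive. The polarisation is automatically general. Put $M=M_{mw}(S,h)$ and $D=mh$. The general member of $|D|\cong\P^n$ is a smooth connected curve of genus $n$ \cite[Chapter~2]{Huy16}. The Fitting support defines the \emph{Beauville--Mukai system}
\[ p\colon M\longrightarrow|D|, \]
whose fibre over a smooth curve $C$ is $\Pic^{n-1+ma}(C)\subset M^s$. The class $b$ of $p^*\sO(1)$ is
\begin{equation}\label{eq:b}
b=\pm\lambda(0,0,1).
\end{equation}
Indeed, $\mathcal F$ is a sheaf of rank $\rho$ on the pull-back to $S\times M^s$ of the universal curve. So $c_1(\mathcal F)=\rho(D+b)$, and \eqref{eq:b} follows from \eqref{eq:lambda}.

We use a basis $u$ of $\oH^0(S,D)$ to identify $|D|$ with $\P^n$.

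\begin{lem}\label{lem:BMmeasure}
We have $p_*\mu_M=(\gamma_u)_*\mu_{S^n}$.
\end{lem}
\begin{proof}
Let $C=\gamma_u(x_1,\dots,x_n)$ be the curve through $n$ general points of $S$. It is smooth by Lemma~\ref{lem:gamma}, so we can define
\[ \psi\colon S^n\dashrightarrow M,\qquad(x_1,\dots,x_n)\longmapsto\sO_C(ma\,x_1+x_2+\dots+x_n). \]
Then $p\circ\psi=\gamma_u$. Over $C$, the map $\psi$ is a weighted Abel--Jacobi map $C^n\to\Pic^{n-1+ma}(C)$. Up to the non-zero weights, its codifferential is the evaluation map $\oH^0(C,K_C)\to\bigoplus_lK_C|_{x_l}$, which is bijective for general points. Hence $\psi$ is dominant and generically finite, and Lemma~\ref{lem:measure}.(1) applies.
\end{proof}

\begin{lem}\label{lem:fibre}
Let $X'$ be projective, $\Q$-factorial and terminal of type $\Kkm$. Let $\varphi\colon M\dashrightarrow X'$ be a birational map and let $L'$ be a line bundle on $X'$ with class $\varphi_*b$.
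\begin{enumerate}
\item There is a tuple $s$ of sections of $L'$ such that $f_s=p\circ\varphi^{-1}$.
\item If $f_s$ is almost holomorphic, with general fibre $F'$, then $\int_{F'}\alpha^n=\int_{X'}L'^n\alpha^n$ for every $\alpha\in\oH^2(X',\R)$.
\end{enumerate}
\end{lem}
\begin{proof}
The strict transform of $L'$ on the locally factorial variety $M$ is a line bundle of class $b$, so it is $p^*\sO(1)$. Since $\varphi$ is an isomorphism in codimension one, the two line bundles have the same sections. This proves (1).

Let $A'$ be an ample divisor on $X'$. Its strict transform $A$ on $M$ is big. Hence $A$ is big on the general fibre of $p$, and so it is ample there, because this fibre is an abelian variety. Choose a dense Zariski open subset $U\subset\P^n$ over which $f_s$ is proper and $A$ is $p$-ample. The map $p^{-1}(U)\dashrightarrow f_s^{-1}(U)$ is an isomorphism in codimension one and matches two relatively ample divisors. So it is an isomorphism, both sides being $\operatorname{Proj}_U\bigoplus_{r\geq0}p_*\sO(rA)$. With $\beta=\varphi_*^{-1}\alpha$, we get
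\[ \int_{F'}\alpha^n=\int_Mb^n\beta^n=\int_{X'}L'^n\alpha^n, \]
where the second equality follows from \eqref{eq:fujiki}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lagrangian fibrations as limits of Beauville--Mukai systems}\label{sec:proof}
We can now prove Theorem~A.

\begin{thm}\label{thm:main}
Let $X$ be of type $\Kkm$ with $(m,k)\neq(2,2)$, and let $L$ be a primitive, nef and isotropic line bundle on $X$. Then $L=f^*\sO_{\P^n}(1)$ for a lagrangian fibration $f\colon X\to\P^n$.
\end{thm}

We put $\ell=c_1(L)$ and keep the notation of Section~\ref{sec:families}. Since $\ell$ is nef and non-zero, it pairs positively with every K\"ahler class. After rescaling, we fix a K\"ahler class $\omega$ on $X$ with
\begin{equation}\label{eq:omega}
0<q(\omega,\ell)<1.
\end{equation}

\subsection{Approximation}

\begin{prop}\label{prop:approx}
There exist points $t_j\to0$ of $T$, K3 surfaces with line bundles $(S_j,D_j)\to(S,D)$, Beauville--Mukai systems $p_j\colon M_j\to|D_j|$ as in Section~\ref{sec:BM}, and birational maps $\varphi_j\colon M_j\dashrightarrow X_j:=X_{t_j}$ such that
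\[ \varphi_{j*}b_j=\ell, \]
where $b_j$ is the class of $p_j^*\sO(1)$. The surface $S$ is projective, and the $X_j$ are projective, $\Q$-factorial and terminal.
\end{prop}
\begin{proof}
Write $\oH^2(X,\Z)=w^\perp\subset\widetilde\Lambda$ as in Theorem~\ref{thm:transport}, with $w$ primitive of square $2k-2$. Since $\ell$ is primitive and isotropic, it lies in a unimodular hyperbolic plane of $\widetilde\Lambda$. Thus, if $\Lambda$ is the K3 lattice, we may write
\[ \widetilde\Lambda=\Z\oplus\Lambda\oplus\Z,\qquad(r,x,a)^2=x^2-2ra,\qquad\ell=(0,0,1). \]
Both $w$ and $\sigma$ are orthogonal to $\ell$, so
\[ w=(0,h,a),\qquad\sigma=(0,\tau,z). \]
Here $h^2=2k-2$, $z\in\C$, and $\tau\in\Lambda_\C$ is a K3 period orthogonal to $h$.

\smallskip
\emph{The surfaces.} By Baire's theorem there are K3 periods $\tau_j\to\tau$, orthogonal to $h$, such that $\tau_j^\perp\cap\Lambda$ has rank one and the plane $\langle\operatorname{Re}\tau_j,\operatorname{Im}\tau_j\rangle$ contains no non-zero vector of $\Lambda$. By the surjectivity of the period map and the local Torelli theorem \cite[Chapters~6 and~7]{Huy16}, there are marked K3 surfaces $S$ and $S_j$ with periods $\tau$ and $\tau_j$, and line bundles of class $mh$ on them, such that $(S_j,D_j)\to(S,D)$. These surfaces are projective because $h^2>0$. After changing the sign of the marking if necessary, $h$ is ample on every $S_j$.

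\smallskip
\emph{The moduli spaces.} The subgroup $\{\tau_j\cdot B\mid B\in\Lambda\}$ is dense in $\C$. Otherwise, by Kronecker's theorem, a non-zero real linear form on $\C$ would take integral values on it. Since $\Lambda$ is unimodular, this would give a non-zero vector of $\Lambda$ in the plane above. We can therefore choose $B_j\in\Lambda$ with $\tau_j\cdot B_j\to z$. After subtracting a multiple of $h$ from $B_j$, we may assume that $a_j:=a-h\cdot B_j>0$.

The periods $\sigma_j=(0,\tau_j,\tau_j\cdot B_j)$ are orthogonal to $w$ and $\ell$, and they converge to $\sigma$. So, for large $j$, they correspond to points $t_j\to0$ of $T$. The isometry
\[ \Phi_j\colon\widetilde{\oH}(S_j,\Z)\longrightarrow\widetilde\Lambda,\qquad
(r,x,e)\longmapsto\big(r,\ x+rB_j,\ e+x\cdot B_j+\tfrac r2B_j^2\big) \]
sends $w_j:=(0,h,a_j)$ to $w$, $(0,\tau_j,0)$ to $\sigma_j$, and $(0,0,1)$ to $\ell$. Put $M_j=M_{mw_j}(S_j,h)$. By Theorem~\ref{thm:transport} and \eqref{eq:b}, there is a locally trivial parallel transport operator $\sP_j\colon\oH^2(M_j,\Z)\to\oH^2(X_j,\Z)$ that preserves the Hodge structures and satisfies $\sP_j(b_j)=\pm\ell$. Theorem~\ref{thm:torelli} gives the stated properties of $X_j$, and a decomposition $\sP_j=R_j\circ\varphi_{j*}$.

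\smallskip
\emph{The reflections.} Put $\ell'=\varphi_{j*}b_j$, which is an effective class on $X_j$. We show that $\ell'=\ell$ for large $j$. The lattice $\NS(X_j)\cong(w_j^\perp)^{1,1}$ has signature $(1,1)$. Hence the boundary of its positive cone contains exactly two primitive vectors. One of them is $\ell'$, and every reflection $R_E$ exchanges the two. Therefore either $\sP_j(b_j)=\ell'$, or
\begin{equation}\label{eq:reflected}
\sP_j(b_j)=\ell'+cE,\qquad c=-2\frac{q(\ell',E)}{q(E)}\neq0,
\end{equation}
for a prime exceptional divisor $E$. As $b_j$ is nef, Lemma~\ref{lem:positive} on $M_j$ gives $q(\ell',E)=q(b_j,\varphi_{j*}^{-1}E)\geq0$, so $c>0$.

Since $\ell$ is nef, both $\omega$ and $\omega+\ell$ are K\"ahler on $X$. Take $j$ so large that Lemma~\ref{lem:positive} applies to both at $t_j$. In either case above $q(\omega,\sP_j(b_j))\geq0$, so $\sP_j(b_j)=\ell$ by \eqref{eq:omega}. If \eqref{eq:reflected} held, then $q(\ell,\ell')=c\,q(E,\ell')$ would be a positive integer, and
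\[ 1>q(\omega+\ell,\ell)=q(\omega+\ell,\ell')+c\,q(\omega+\ell,E)\geq q(\ell,\ell')\geq1. \]
This is absurd, so $\ell'=\ell$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We take the data of Proposition~\ref{prop:approx} and pass to subsequences freely. Let $u^j$ be an $L^2$-orthonormal basis of $\oH^0(S_j,D_j)$, and use it to identify $|D_j|$ with $\P^n$. By Montel's theorem, the $u^j$ converge to a tuple $u$ of sections of $D$. These are orthonormal, hence linearly independent.

By Lemma~\ref{lem:fibre}.(1), the map $f_j=p_j\circ\varphi_j^{-1}$ is given by a tuple $s^j$ of sections of $L_{t_j}$. We rescale the whole tuple so that its supremum norm is $1$, which does not change $f_j$. On the simultaneous resolution, the $s^j$ then converge to a non-zero tuple $s$ of sections of $\pi^*L$. As $X$ is normal, these are sections of $L$. We put
\[ f=f_s\colon X\dashrightarrow\P^n. \]

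\smallskip
\emph{The map $f$ is dominant.} Apply Lemma~\ref{lem:measure}.(2) to the sequences $\widetilde X_j$ and $S_j^n$. Together with Lemmas~\ref{lem:measure}.(1) and~\ref{lem:BMmeasure}, this gives
\[ f_*\mu_X=\lim_j\,(f_j)_*\mu_{X_j}=\lim_j\,(p_j)_*\mu_{M_j}=\lim_j\,(\gamma_{u^j})_*\mu_{S_j^n}=(\gamma_u)_*\mu_{S^n}. \]
By Lemma~\ref{lem:gamma}, every hypersurface of $\P^n$ has measure zero for the right-hand side. So no hypersurface contains the image of $f$, and $f$ is dominant by Chow's theorem. By \eqref{eq:fujiki} and Lemma~\ref{lem:free}.(1), it is almost holomorphic.

\smallskip
\emph{The general fibre.} We view $f$ and $f_j$ as maps on $\widetilde X$ and $\widetilde X_j$, and we choose a point $y\in\P^n$ that is general for all of these countably many maps. Then $y$ is a regular value of $f$, and the fibre $F=f^{-1}(y)$ is compact and non-empty. Each fibre $F_j=f_j^{-1}(y)$ is irreducible, since $f_j$ is birationally equivalent to $p_j$.

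Let $K$ be a compact neighbourhood of $F$ that is disjoint from the base locus of $s$. For large $j$ the map $f_j$ is defined on $K$, and $f_j\to f$ in $C^\infty(K)$. By the implicit function theorem, $F_j\cap K$ is then a compact submanifold of the interior of $K$, isotopic to $F$. It is open and closed in the connected space $F_j$, so it is the whole of $F_j$. It follows that $F$ is connected, and that $F_j$ is compact, so that $f_j$ is almost holomorphic. Lemma~\ref{lem:fibre}.(2) now gives
\[ \int_F\omega^n=\int_{F_j}\omega^n=\int_{X_j}\ell^n\omega^n=\int_X\ell^n\omega^n. \]
Here we have used that $\pi$ maps $F$ and $F_j$ bimeromorphically onto the corresponding fibres in $X$ and $X_j$.

\smallskip
\emph{Conclusion.} By Lemma~\ref{lem:free}.(2), the sections $s_0,\dots,s_n$ have no common zero and $f\colon X\to\P^n$ has connected fibres. In particular $L=f^*\sO_{\P^n}(1)$. Finally, since $q(\ell,\sigma)=0$, equation \eqref{eq:fujiki} gives
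\[ \int_F\sigma\bar\sigma\,\omega^{n-2}=\int_X\ell^n\sigma\bar\sigma\,\omega^{n-2}=0. \]
If $\omega$ is represented by a K\"ahler form, the integrand is non-negative, and over $X_{\operatorname{reg}}$ it vanishes only where $\sigma|_F$ does. Hence $\sigma|_F=0$, and $f$ is a lagrangian fibration. \qed

\begin{thebibliography}{LMP24}

\bibitem[BL22]{BL22} B.~Bakker and C.~Lehn, \emph{The global moduli theory of symplectic varieties}, J. Reine Angew. Math. \textbf{790} (2022), 223--265.

\bibitem[BM14]{BM14} A.~Bayer and E.~Macr\`i, \emph{MMP for moduli of sheaves on K3s via wall-crossing: nef and movable cones, Lagrangian fibrations}, Invent. Math. \textbf{198} (2014), 505--590.

\bibitem[Bea99]{Bea99} A.~Beauville, \emph{Counting rational curves on K3 surfaces}, Duke Math. J. \textbf{97} (1999), 99--108.

\bibitem[EM26]{EM26} P.~Engel and M.~Mauri, \emph{Hyperk\"ahler SYZ conjecture}, arXiv:2610.12277.

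\bibitem[FKL16]{FKL16} M.~Fulger, J.~Koll\'ar and B.~Lehmann, \emph{Volume and Hilbert function of $\R$-divisors}, Michigan Math. J. \textbf{65} (2016), 371--387.

\bibitem[Har92]{Har92} J.~Harris, \emph{Algebraic geometry: a first course}, Graduate Texts in Mathematics 133, Springer, 1992.

\bibitem[Huy16]{Huy16} D.~Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.

\bibitem[KLS06]{KLS06} D.~Kaledin, M.~Lehn and C.~Sorger, \emph{Singular symplectic moduli spaces}, Invent. Math. \textbf{164} (2006), 591--614.

\bibitem[LMP24]{LMP24} C.~Lehn, G.~Mongardi and G.~Pacienza, \emph{The Morrison--Kawamata cone conjecture for singular symplectic varieties}, Selecta Math. \textbf{30} (2024); arXiv:2207.14754.

\bibitem[Mar11]{Mar11} E.~Markman, \emph{A survey of Torelli and monodromy results for holomorphic-symplectic varieties}, in: Complex and differential geometry, Springer, 2011, 257--322.

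\bibitem[Mar14]{Mar14} E.~Markman, \emph{Lagrangian fibrations of holomorphic-symplectic varieties of $K3^{[n]}$-type}, in: Algebraic and complex geometry, Springer, 2014, 241--283.

\bibitem[Mat17]{Mat17} D.~Matsushita, \emph{On isotropic divisors on irreducible symplectic manifolds}, Adv. Stud. Pure Math. \textbf{74} (2017), 291--312.

\bibitem[Nam01]{Nam01} Y.~Namikawa, \emph{A note on symplectic singularities}, arXiv:math/0101028.

\bibitem[OAI26]{OAI26} OpenAI, \emph{The strong hyperk\"ahler SYZ conjecture}, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem[OPR]{OPR} C.~Onorati, A.~Perego and A.~Rapagnetta, \emph{Locally trivial monodromy of moduli spaces of sheaves on K3 surfaces}, Trans. Amer. Math. Soc. (2025); arXiv:2309.10397.

\bibitem[OR25]{OR25} C.~Onorati and \'A.~D.~R\'ios Ortiz, \emph{The SYZ conjecture for singular moduli spaces of sheaves on K3 surfaces}, arXiv:2510.01005.

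\bibitem[PR23]{PR23} A.~Perego and A.~Rapagnetta, \emph{Irreducible symplectic varieties from moduli spaces of sheaves on K3 and Abelian surfaces}, Algebr. Geom. \textbf{10} (2023), 348--393.

\bibitem[PR24]{PR24} A.~Perego and A.~Rapagnetta, \emph{The second integral cohomology of moduli spaces of sheaves on K3 and Abelian surfaces}, Adv. Math. \textbf{440} (2024).

\bibitem[ST12]{ST12} J.~Song and G.~Tian, \emph{Canonical measures and K\"ahler--Ricci flow}, J. Amer. Math. Soc. \textbf{25} (2012), 303--353.

\bibitem[SV25]{SV25} A.~Soldatenkov and M.~Verbitsky, \emph{The abundance and SYZ conjectures in families of hyperk\"ahler manifolds}, \'Epijournal G\'eom. Alg\'ebrique \textbf{9} (2025), Art.~26.

\end{thebibliography}

\end{document}
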